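\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sn}{\mathcal{S}_{2n,K}}
\newcommand{\Snk}{\Sn^k}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

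\title[Symplectic Brill--Noether loci beyond the expected range]{Nonemptiness of symplectic Brill--Noether loci beyond the expected range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be any curve of genus $g\ge3$, and let $k_1$ be the largest integer with $k_1(k_1+1)<6(g-1)$. We prove that for every $n$ there is a stable $K$-valued symplectic bundle of rank $2n$ over $C$ with at least $nk_1-1$ sections. This is about $n\sqrt{6g}$, whereas the bound of Bajravani and Hitching for a general curve is about $n\sqrt{4g}$. For all $n\ge2$, the new range contains every symplectic Brill--Noether locus of nonnegative expected dimension once $g\ge32$, and also loci of negative expected dimension once $g\ge65$. For a general curve of genus $11$ the bound is optimal for every $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge3$ with canonical bundle $K$. A vector bundle over $C$ is \textsl{$K$-valued symplectic} if it carries a nondegenerate skewsymmetric form with values in $K$. The stable bundles of this kind which have rank $2n$ and at least $k$ independent sections form the \textsl{symplectic Brill--Noether locus} $\Snk$. It is contained in the usual Brill--Noether locus $B^k_{2n,2n(g-1)}$. By Mukai \cite{Muk} (see also \cite[\S\,2.2]{BH}), each of its components has dimension at least
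\[ \beta(n,k) \ := \ n(2n+1)(g-1)-\tfrac12k(k+1), \]
the \textsl{expected dimension}.

Set $k_0:=\max\{k:\dim B^k_{1,g-1}\ge1\}$, which equals $\lfloor\sqrt{g-1}\rfloor$ for a general curve. Bajravani and Hitching \cite[Theorem B]{BH} proved that $\Snk$ is nonempty for $k\le2nk_0-3$, and that for general $C$ it then has a generically smooth component of the expected dimension. Following Mercat \cite{Mer}, they build their bundles from line bundles of degree $g-1$. We shall use bundles of rank two and determinant $K$ instead. The number which replaces $2k_0$ is
\[ k_1 \ := \ \max\{k: k(k+1)<6(g-1)\} \ = \ \max\{k:\beta(1,k)\ge1\}. \]

\begin{mainthm}[Theorem \ref{Nonempty}]\label{A}
Let $C$ be any curve of genus $g\ge3$, and let $n\ge1$. Then $\Snk$ is nonempty for
\[ k \ \le \ n\cdot\max\{k_1,2k_0\}-1 . \]
\end{mainthm}

For large $g$ we have $nk_1\approx\sqrt{6n^2g}$, while $\beta(n,k)$ changes sign near $\sqrt{(4n^2+2n)g}$. So for $n\ge2$ the expected dimension does not govern nonemptiness, even to leading order. For instance, let $C$ be general of genus $102$ and let $n=10$. The result of \cite{BH} applies for $k\le197$, the expected dimension is nonnegative for $k\le205$, and Theorem \ref{A} applies for $k\le239$. In the following consequences the bounds on the genus are independent of the rank.

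\begin{mainthm}[Corollary \ref{Consequences}]\label{B}
Let $C$ be any curve of genus $g$, and let $n\ge2$.
\begin{enumerate}
\item[(a)] If $g\ge32$, then $\Snk$ is nonempty whenever $\beta(n,k)\ge0$.
\item[(b)] If $g\ge65$, then $\Sn^{nk_1-1}$ is nonempty and has negative expected dimension. In particular, the map $\Sym^2H^0(W)\to H^0(\Sym^2W)$ fails to be injective for some stable $K$-valued symplectic bundle $W$ of rank $2n$.
\item[(c)] If $g\ge11$, then $B^{nk_1-1}_{2n,2n(g-1)}$ has a superabundant component, that is, one of dimension greater than expected.
\end{enumerate}
\end{mainthm}

In \cite[Theorem C]{BH}, superabundant components are found for $g\ge(4n+7)^2+1$, and for $g=m^2+1$ with $m\ge7$. Our last result shows that Theorem \ref{A} can be exact.

\begin{mainthm}[Theorem \ref{Sharp}]\label{C}
Let $n\ge2$, and let $C$ be a curve of odd genus $g\ge11$ which generates the Picard group of a K3 surface. Then $\Snk$ is nonempty if and only if $k\le\frac12n(g+3)-1$. In particular, for a general curve of genus $11$, it is nonempty if and only if $k\le7n-1=nk_1-1$.
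\end{mainthm}

For general curves of larger genus we have not been able to decide whether Theorem \ref{A} is optimal. Also, we do not extend the statement of \cite{BH} on generically smooth components.

The proof of Theorem \ref{A} requires rank two bundles of determinant $K$ with $k_1$ sections. Their existence is part of a conjecture of Bertram, Feinberg \cite{BF} and Mukai \cite{Muk}. Teixidor i Bigas \cite{TiB} and, for prime $g$, Lange, Newstead and Park \cite{LNP} obtain $k$ sections when $g$ is at least about $k^2/4$. Zhang \cite{Zha} lowers this to about $11k^2/48$, and particular genera are treated in \cite{CGZ}, \cite{FJP} and \cite{FV}. We need $g\approx k^2/6$, so we give a self-contained construction in \S\S\,\ref{Gluing}--\ref{RankTwo}. It is modelled on the limit linear series on chains of elliptic curves of \cite{TiB} and \cite{Zha}, from which we take the idea of matching distinguished lines in the fibres over the nodes. Proposition \ref{Glue} plays the role of the smoothing theorem of Osserman and Teixidor i Bigas \cite{OT}. We place stable bundles of odd degree on most components, which lets us use all three gluing parameters at nearly every node.

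In \S\,\ref{Symplectic} we pass to rank $2n$ at the cost of a single section. In \S\,\ref{KThree} we prove Theorem \ref{C} by the wall-crossing method of Feyzbakhsh \cite{Fey} and Feyzbakhsh--Li \cite{FL}.

\subsection*{Notation} We work over $\C$. The genus of a nodal curve is its arithmetic genus, and stability on such a curve is tested on all subsheaves. The standard basis of $\C^2$ is $e_1,e_2$, and orthogonality in $\C^2$ refers to the form $\det$.

\section{Adding a node}\label{Gluing}

\subsection{Framed bundles}
Let $X$ be an integral projective curve with at most nodes, $P$ a smooth point, and $z$ a coordinate on a disc $\Delta$ centred at $P$. Let $\epsilon\in\{0,\frac12\}$. A \textsl{framed bundle of parity $\epsilon$} is a rank two vector bundle $E$ with an isomorphism $\det E\cong\omega_X((1-2\epsilon)P)$ and a trivialisation over $\Delta$. We write the sections over $\Delta$ as $z^\epsilon$ times holomorphic maps $\Delta\to\C^2$, and we require that $s\wedge s'=\det(s,s')\,dz/z$.

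By the residue theorem, the space $\Gamma:=H^0(X\setminus P,E)\subset z^\epsilon\C^2((z))$ is isotropic for the form
\[ \langle s,s'\rangle \ := \ \Res_{z=0}\det(s,s')\,dz/z . \]
The elements of $\epsilon+\Z$ will be called \textsl{levels}. For a level $a$, the \textsl{leading space} $U_a\subseteq\C^2$ consists of the coefficients of $z^a$ in those elements of $\Gamma$ which have order at least $a$. Riemann--Roch and Serre duality give $\dim U_a+\dim U_{-a}=2$, so $U_{-a}=U_a^\perp$. We have $U_a=0$ for $a\gg0$, and if $\epsilon=\frac12$ then $h^0(E)=\sum_{a>0}\dim U_a$.

A level $a$ is \textsl{simple} if $\dim U_a=1$; then $U_{-a}=U_a$. A \textsl{marking} is a set $M$ of simple levels $a\ge0$. A basis $(s_i)$ of $\Gamma$, with leading terms $\hat s_i=v_iz^{a_i}$, is \textsl{adapted} if for each $a$ the $v_i$ with $a_i=a$ form a basis of $U_a$. Let $I$ be the finite set of unordered pairs $ij$, with $i=j$ allowed, such that
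\begin{equation}\label{DefI} a_i+a_j>0\qquad\text{or}\qquad a_i=-a_j\in M . \end{equation}
Pairs of the second kind are called \textsl{marked}.

\begin{definition}
The framed bundle $E$ is \textsl{$M$-regular} if the products $s_is_j\in H^0(X\setminus P,\Sym^2E)$, for $ij\in I$, are linearly independent.
\end{definition}

The span of the corresponding tensors in $\Sym^2\Gamma$ is the same for all adapted bases, so the choice of basis is immaterial.

We now introduce coordinates, in the spirit of Mukai's Lagrangian description of Brill--Noether loci. Choose complements $V_a$ to $U_a$ with $V_{-a}=V_a^\perp$. Let $\hat s_j^*\in V_{-a_j}z^{-a_j}$ be defined by $\langle\hat s_j^*,\hat s_l\rangle=\delta_{jl}$. Consider a holomorphic deformation $E_x$ of $E=E_0$, in which the curve may also vary. For $m\gg0$, the sections of order at least $-m$ form a vector bundle over the parameter space, because $H^1$ vanishes. Their projection to $\bigoplus_{a\ge-m}U_az^a$ is an isomorphism at $x=0$, and hence nearby. Thus $\Gamma_x$ has a unique basis of the form
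\begin{equation}\label{Coord} s_i(x) \ = \ \hat s_i+\sum_jA_{ij}(x)\,\hat s_j^* . \end{equation}
The $A_{ij}$ are holomorphic, $A_{ij}=A_{ji}$ by isotropy, and $A_{ij}(0)=0$ when $a_i+a_j\ge0$.

A tangent vector at $x$ defines a symmetric form $B(s,s')=\langle\dot s,s'\rangle$ on $\Gamma_x$, where $\dot s$ is the derivative of any extension of $s$. As the $\hat s_j^*$ are mutually orthogonal,
\begin{equation}\label{Diff} dA_{ij} \ = \ B(s_i(x),s_j(x)). \end{equation}

\begin{lemma}\label{Regular} Write $A=(A_{ij})_{ij\in I}$.
\begin{enumerate}
\item[(a)] If $A(x)=0$, then the leading spaces of $E_x$ have the same dimensions as those of $E$, and agree with them at the levels in $M$. If moreover $(X,P,z)$ is constant in the family and $A$ is a submersion at $x$, then $E_x$ is $M$-regular.
\item[(b)] If $E$ is $M$-regular, then there is a deformation with $(X,P,z)$ constant, parametrised by a neighbourhood of $0$ in $\C^I$, with $A(x)=x$.
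\end{enumerate}
\end{lemma}

\begin{proof}
If $A(x)=0$ then \eqref{Coord} is an adapted basis, which gives the first assertion. Since $X\setminus P$ is affine, any first order deformation over the fixed curve is obtained by changing the trivialisation on the punctured disc. It therefore has $B(s,s')=\langle\xi s,s'\rangle$ for a traceless meromorphic matrix $\xi$. Conversely, every such $\xi$ is tangent to an actual deformation, since it is a sum of meromorphic multiples of constant nilpotent matrices. The pairing $(\xi,vv')\mapsto\det(\xi v,v')$ between $\mathfrak{sl}_2$ and $\Sym^2\C^2$ is perfect. So $\sum c_{ij}B(s_i,s_j)$ vanishes for all $\xi$ if and only if $\sum c_{ij}s_is_j=0$. The remaining assertions follow from \eqref{Diff}.
\end{proof}

\subsection{The gluing construction}
Fix a real number $\kappa>1$ and a matrix $\gamma$ of size two with $\det\gamma=\kappa$. Let $\cH_\gamma$ be the space of functions
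\begin{equation}\label{Model}
\psi=\left(\frac{f_1}{\zeta-\kappa},\frac{f_2}{\zeta-1}\right),\qquad F=(f_1,f_2)\in\zeta^\epsilon\C[\zeta,\zeta^{-1}]^2,\qquad F(\kappa)=\gamma F(1).
\end{equation}
Square roots of positive numbers are taken positive. Let $D$ be either $\phi$ or $\phi\cdot\diag(\zeta^{1/2},\zeta^{-1/2})$, where $\phi\in\mathrm{SL}_2(\C)$. The elements of $\cH_\gamma$ are the sections, away from $0$ and $\infty$, of a rank two bundle $G$ on the nodal cubic $Y=\PP^1/(1\sim\kappa)$. Up to scalar powers of $\zeta$, this bundle is trivialised at $\infty$ by the components of $\psi$, and at $0$ by those of $D\psi$.

For $\psi,\psi'\in\cH_\gamma$, the residues of $\det(\psi,\psi')\,d\zeta/\zeta$ at $1$ and $\kappa$ cancel. Hence $\langle\psi,\psi'\rangle$ can be computed from the expansions at $0$ or from those at $\infty$.

\begin{proposition}\label{Glue}
Let $E$ be an $M$-regular framed bundle on a curve of genus $p$, and let $v_iz^{a_i}$ be the leading terms of an adapted basis. Suppose given mutually orthogonal $\psi_i\in\cH_\gamma$ with
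\[ \psi_i=v_i\zeta^{a_i}+\text{lower powers at }\infty,\qquad D\psi_i=w_i\zeta^{b_i}+\text{higher powers at }0, \]
where $|b_i-a_i|\le1$. Suppose that the $w_i$ with $b_i=b$ form a basis of a space $U'_b$, and that $\dim U'_b+\dim U'_{-b}=2$. Let $M'$ be a marking for the $U'_b$, and define $I'$ from the $b_i$ and $M'$ as in \eqref{DefI}. Assume that all pairs $ij\in I'\setminus I$ have $a_i+a_j<0$, and that one of the following holds.
\begin{enumerate}
\item[(i)] These pairs have $b_i+b_j=0$, and their products $w_iw_j\in\Sym^2\C^2$ are linearly independent.
\item[(ii)] Their products $F_i(1)F_j(1)\in\Sym^2\C^2$ are linearly independent.
\end{enumerate}
Then there is an $M'$-regular framed bundle $E'$ on a curve of genus $p+1$ whose leading spaces have the dimensions of the $U'_b$, are as close to them as we wish, and equal them for $b\in M'$. If $E$ and $G$ are semistable and one of them is stable, then $E'$ can be taken stable.
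\end{proposition}

\begin{proof}
\textsl{The family.} By Gaussian elimination, the closed span of the $\psi_i$ in $\zeta^\epsilon\C^2((\zeta^{-1}))$ has a topological basis
\[ \hat s_i(\zeta)+\sum_{j:\,a_i+a_j>0}y^0_{ij}\,\hat s_j^*(\zeta). \]
Orthogonality gives $y^0_{ij}=y^0_{ji}$. Setting $y^0_{ij}=0$ for marked pairs, we obtain $y^0\in\C^I$. Take the family $E_x$ of Lemma \ref{Regular} (b). For $(y,t)$ near $(y^0,0)$, put
\[ z=t\zeta,\qquad x_{ij}=t^{a_i+a_j}y_{ij}. \]
The rescaled sections $t^{-a_i}s_i(x)$ are holomorphic in $(y,t)$, and at $t=0$ they become the Laurent polynomials
\[ u_i(y) \ = \ \hat s_i(\zeta)+\sum_{j:\,a_i+a_j\ge0}y_{ij}\,\hat s_j^*(\zeta). \]
Here, for an unmarked pair with $a_i+a_j=0$, the symbol $y_{ij}$ denotes a function of the marked coordinates which vanishes at $y^0$. Let $\Lambda_y$ be the closed span of the $u_i(y)$. It is isotropic.

For $t\ne0$, let $X_t$ be $X$ with the points $\zeta=1$ and $\zeta=\kappa$ identified. Modify $E_x$ at these points by allowing the poles and imposing the gluing condition of \eqref{Model}, and trivialise it near $P$ by $D\psi$. With the coordinate $\zeta$, this is a framed bundle $E'$ on $X_t$. We let $\gamma$ (with fixed determinant) and $\phi$ vary near their given values, so that $E'$ depends on $(y,\gamma,\phi,t)$.

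\textsl{The limit at $t=0$.} We claim that the spaces $H^0(X_t\setminus P,E')$, truncated at any sufficiently negative order, extend to a holomorphic vector bundle over $t=0$, with fibre there the truncation of $\cH_\gamma\cap\Lambda_y$.

Fix a level $-m\ll0$, and first omit the gluing condition. The sections of order at least $-m$ then have a basis consisting of the $t^{-a_i}s_i(x)$ with $a_i\ge-m$ and two further sections. Modulo $z^{-m}\cO_\Delta^2$, we take these two equal to $z^{-m}(z-\kappa t)^{-1}e_1$ and $z^{-m}(z-t)^{-1}e_2$. As $H^1$ vanishes, they can be chosen holomorphically in $(x,t)$. After multiplication by $t^{m+1}$, they specialise to $\zeta^{-m}(\zeta-\kappa)^{-1}e_1$ and $\zeta^{-m}(\zeta-1)^{-1}e_2$. These lie in $\Lambda_y$, which contains all series with exponents less than $-m$. The limiting basis therefore spans exactly the functions in $\Lambda_y$ with the permitted poles and with order at least $-m$ at $0$. The gluing condition imposes two linear equations. If $D$ is nonconstant, requiring $D\psi$ to have order at least $-m+\frac12$ imposes one more. For large $m$ these equations are independent at $t=0$, which proves the claim.

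At the base point, $\cH_\gamma\cap\Lambda_{y^0}$ is isotropic and contains the $\psi_i$. Since $\dim U'_b+\dim U'_{-b}=2$, its leading spaces are the $U'_b$, and the $D\psi_i$ form an adapted basis. Hence the coordinates $A'=(A'_{ij})_{ij\in I'}$ of \eqref{Coord}, formed with the leading terms $w_i\zeta^{b_i}$, are holomorphic in $(y,\gamma,\phi,t)$ and vanish at the base point.

\textsl{Transversality.} We show that $A'$ is a submersion at the base point in the variables $(y,\gamma,\phi)$. By \eqref{Diff}, we must show that a relation $\sum_{I'}c_{ij}B(\psi_i,\psi_j)=0$ which holds for all tangent vectors is trivial.

Vary $y$, and compute $B$ at $\infty$. Then $B(u_i,u_j)$ equals $\dot y_{ij}$ if $a_i+a_j\ge0$, and vanishes otherwise. Also, $\psi_i-u_i$ is a combination of the $u_l$ with $a_l<a_i$. So $B(\psi_i,\psi_j)$ vanishes on $I'\setminus I$, and its values on $I$ are obtained from $\dot y$ by a unitriangular transformation. Thus $c_{ij}=0$ on $I'\cap I$.

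In case (i), the variation $\dot\phi=\xi\phi$ with $\xi\in\mathfrak{sl}_2$ gives $B(\psi_i,\psi_j)=\det(\xi w_i,w_j)$ on $I'\setminus I$. In case (ii), take $\dot\gamma=\gamma\xi$. Then $\dot\psi_i\in\Lambda_{y^0}$, so its pairing with $\psi_j$ at $\infty$ is zero. The residues at $1$ and $\kappa$ now give
\[ B(\psi_i,\psi_j) \ = \ (1-\kappa)^{-1}\det(\xi F_i(1),F_j(1)). \]
In either case the remaining $c_{ij}$ vanish.

By the implicit function theorem, for small $t\ne0$ there is a nearby zero of $A'$ at which $A'$ is a submersion in $(y,\gamma,\phi)$. As in Lemma \ref{Regular} (a), the corresponding $E'$ is $M'$-regular and has the required leading spaces.

\textsl{Stability.} Blow up $(P,0)$ in the product of $X$ with the $t$-disc, and identify the sections $\zeta=1$ and $\zeta=\kappa$. This specialises $X_t$ to $X\cup Y$, with $P$ glued to $\infty$, and $E'$ to a vector bundle $\cE$ with restrictions $E$ and $G$. Let $N\subset\cE$ have rank one on both components, and let $N_X\subset E$ and $N_Y\subset G$ be the saturations of its images. Then
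\[ \chi(N) \ \le \ \chi(N_X)+\chi(N_Y)-1 \ < \ \tfrac12(\chi(E)+\chi(G))-1 \ = \ \tfrac12\chi(\cE). \]
By properness of the Quot scheme, $E'$ is stable for small $t$ (compare \cite[Proposition 1.4]{Oss}).
\end{proof}

\section{Bundles of rank two and canonical determinant}\label{RankTwo}

We now apply Proposition \ref{Glue} repeatedly, starting in genus two.

\subsection{Diagonal gluing}

\begin{lemma}\label{Diagonal}
Let $E$ be a stable $M$-regular framed bundle of parity $\frac12$ in genus $p$. In each of the following cases there is a stable framed bundle $E'$ of parity $\frac12$ in genus $p+1$, whose leading spaces at positive levels have the same dimensions as those of $E$ except as stated.
\begin{enumerate}
\item[(a)] With no further hypothesis, $E'$ is $M$-regular and no dimension changes.
\item[(b)] If $U_{1/2}=0$, then $E'$ is $M$-regular and has $U'_{1/2}=\C^2$.
\item[(c)] If $M=\{\frac12,\frac32\}$ and $U_{1/2}\ne U_{3/2}$, then $E'$ is $\emptyset$-regular and has $U'_{1/2}=0$ and $U'_{3/2}=\C^2$.
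\end{enumerate}
In (a) and (b), the lines at marked levels are unchanged, and the other lines move arbitrarily little.
\end{lemma}

\begin{proof}
Take $\gamma=\diag(c_1,c_2)$ and $D=\phi=\diag(\kappa^{1/2},\kappa^{-1/2})$. Then $G$ is a sum of two line bundles of the same degree, so it is semistable. For each level $a$, the $l$th summand has the section given by
\[ f_l \ = \ \zeta^a\big((\kappa^a-c_l)\zeta-(\kappa^{a+1}-c_l)\big). \]
Suppose $c_l\ne\kappa^a$. This section has exponent $a$ at $\infty$. At $0$ it also has exponent $a$, unless $c_l=\kappa^{a+1}$; in that case the exponent is $a+1$, and we call the section \textsl{raised}. Let $\psi_i$ be the combination of these sections at level $a_i$ with leading coefficient $v_i$ at $\infty$. With the choices below, no section with $c_l=\kappa^a$ is needed.

If $a_i+a_j\le0$, the expansions at $\infty$ show that $\langle\psi_i,\psi_j\rangle=0$. Otherwise $b_i+b_j>0$, and the expansions at $0$ show the same. If $c_1=c_2$, then $w_i$ is proportional to $v_i$.

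(a) Take $c_1=c_2=-\kappa^{1/2}$ and $M'=M$. Nothing is raised, and $I'=I$.

(b) Take $c_1=c_2=\kappa^{1/2}$ and $M'=M$. The two sections at level $-\frac12$ are raised, and $I'\setminus I$ consists of the three pairs formed from them. Their values $F_i(1)$ form a basis of $\C^2$, so (ii) holds.

(c) After a constant change of frame, $U_{\pm1/2}=\C e_1$ and $U_{\pm3/2}=\C e_2$. Take $c_1=\kappa^{3/2}$, $c_2=\kappa^{-1/2}$ and $M'=\emptyset$. The sections at levels $\frac12$ and $-\frac32$ are raised. Every pair in $I'$ with $a_i+a_j=0$ contains a raised section, and so is marked for $M$. Hence $I'\setminus I$ consists of the single pair formed by the two raised sections. It has $a_i+a_j=-1$, and (ii) holds.
\end{proof}

\subsection{Gluing a stable bundle of odd degree}
Let $S$ be a finite set of positive integers. A framed bundle of parity $\epsilon$ has \textsl{type} $(S,\epsilon)$ if $\dim U_a=|S\cap\{2a,2a+1\}|$ for all levels $a>0$. When $\epsilon=\frac12$, this implies $h^0(E)=|S|$. We call a simple level $a\ge0$ \textsl{free} if $2a+1\in S$, and \textsl{rigid} otherwise. Define
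\[ R_a(\kappa) \ := \ \C\cdot(\kappa^a+\kappa^{-a},\ \kappa-1). \]
These lines are distinct for distinct $a\ge0$.

\begin{definition}
The type $(S,\epsilon)$ is \textsl{realised in genus $p$} if the following holds for every real $\kappa>1$ and every marking $M$ containing at most three rigid levels. There is a semistable $M$-regular framed bundle of this type on a curve of genus $p$, stable if $p\ge3$, such that for simple levels $a\ge0$ we have $U_a=R_a(\kappa)$ exactly when $a\in M$.
\end{definition}

We use two \textsl{moves} on types.
\begin{itemize}
\item A \textsl{shift} chooses at most three rigid levels $a$, replaces each $2a$ by $2a+1$ in $S$, and changes the parity. For $a=0$ this means adjoining $1$ to $S$. Thus a shift advances at most three entries into vacant places; these entries are odd if $\epsilon=\frac12$ and even if $\epsilon=0$.
\item The move $T$ is allowed when $\epsilon=\frac12$ and $1,2\notin S$. It adjoins $1$ and $2$ to $S$, and keeps the parity.
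\end{itemize}

\begin{proposition}\label{Moves}
The type $(\{3,1\},\frac12)$ is realised in genus $2$. If a type is realised in genus $p$, then the result of a shift is realised in genus $p+1$. The same holds for $T$ if $p\ge3$.
\end{proposition}

\begin{proof}
Let $X$ be smooth of genus two, let $P$ be a non-Weierstrass point, and set $E=\cO_X(P)\oplus\omega_X(-P)$. The first summand has sections at levels $\frac32,-\frac32,\ldots$, and the second at levels $\frac12,-\frac12,-\frac52,\ldots$. There are six products with $a_i+a_j\ge0$. Each summand of $\Sym^2E$ contains two of them, of different orders, so they are independent. As $U_{1/2}\ne U_{3/2}$, a constant change of frame puts these two lines in the required position. This proves the first statement. The statement on $T$ is Lemma \ref{Diagonal} (b).

Consider a shift from $(S,\epsilon)$ to $(S',\epsilon')$, and let $\kappa'$ and $M'$ be given for the new type. We use
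\[ \gamma=\begin{pmatrix}0&1\\-\kappa&0\end{pmatrix},\qquad D=\phi\cdot\diag(\zeta^{1/2},\zeta^{-1/2}). \]
Up to twist, $G$ pulls back to $\cO(1)\oplus\cO$ on $\PP^1$, and $\chi(G)=1$. The matrix $\gamma$ does not match the fibres of $\cO(1)$. So every rank one subsheaf has $\chi\le0$, and $G$ is stable.

Up to scalar, there is one element $\sigma_a\in\cH_\gamma$ with exponent at most $a$ at $\infty$ and with $D\sigma_a$ of order at least $a+\frac12$ at $0$. It is given by
\[ f_1=\zeta^a\big((\kappa^a+\kappa^{-a})\zeta-(\kappa^{a+1}+\kappa^{-a})\big),\qquad f_2=(\kappa-1)\zeta^{a+1}. \]
Its leading coefficients span $R_a(\kappa)$ at $\infty$ and $\phi L_{a+1/2}$ at $0$, where
\[ L_b \ := \ \C\cdot\big(\kappa^{-1/2}(\kappa^b+\kappa^{-b}),\ 1-\kappa\big) \ = \ L_{-b}. \]
The elements with exponent at most $a$ at $\infty$ and order at least $a-\frac12$ at $0$ form a space of dimension three. On this space, the coefficient of $\zeta^a$ at $\infty$ has kernel $\C\sigma_{a-1}$, and the coefficient of $\zeta^{a-1/2}$ at $0$ has kernel $\C\sigma_a$. It therefore contains an element $\tau_a$ for which these two coefficients span any prescribed lines, different from $R_a(\kappa)$ and $\phi L_{a-1/2}$ respectively.

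Choose $\kappa$ and $\phi$ so that, for the simple levels $b\ge0$ of the new type,
\begin{equation}\label{Position} \phi L_b=R_b(\kappa')\quad\text{exactly when $b$ is a rigid element of $M'$.} \end{equation}
The equalities can be arranged because there are at most three of them. If there are fewer than three, a general such $\phi$ satisfies no others. If there are three, it suffices to take $\kappa$ large. Indeed, the cross ratio of any four of the lines $L_b$ degenerates as $\kappa\to\infty$, while that of the $R_b(\kappa')$ is fixed.

Let $M$ consist of the free levels of $(S,\epsilon)$ and the rigid levels chosen for the shift. Take $E$ realising $(S,\epsilon)$ for this $M$ and $\kappa$. As the $\psi_i$ we select, for all levels $a$,
\[ \sigma_a\ \text{ if }U_a\supseteq R_a(\kappa),\qquad\text{and}\qquad\tau_a\ \text{ if }U_a\not\subseteq R_a(\kappa). \]
Since $U_{-a}=U_a^\perp$, exactly one of $\sigma_a$ and $\tau_{-a}$ is selected. So the new levels $b$ and $-b$ receive numbers of sections adding up to two. If each receives one, then both are $\sigma$'s or both are $\tau$'s. A level $b>0$ receives $\sigma_{b-1/2}$ exactly when $2b\in S'$, and a level $b\ge0$ receives $\tau_{b+1/2}$ exactly when $2b+1\in S'$. Hence the new type is $(S',\epsilon')$, and its free levels are the simple levels which receive a $\tau$.

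We take the direction of $\tau_{b+1/2}$ at $\infty$ in $U_{b+1/2}$. Its direction at $0$ is taken to be $R_b(\kappa')$ if $|b|\in M'$, which \eqref{Position} allows, and otherwise a general line depending only on $|b|$. Then $U'_{-b}=(U'_b)^\perp$, and for simple $b\ge0$ we have $U'_b=R_b(\kappa')$ exactly when $b\in M'$. Every pair has $a_i+a_j\le0$ or $b_i+b_j\ge0$, so the selected sections are mutually orthogonal.

Finally, let $ij\in I'$, so that $a_i+a_j\ge-1$. If $a_i+a_j=0$, then at least one of the two sections is a $\sigma$, and hence both are. Then $U_{a_i}=R_{a_i}(\kappa)$, so $ij\in I$. If $a_i+a_j=-1$, then both are $\sigma$'s and $b_i+b_j=0$, so the pair comes from a rigid element of $M'$. The squares of at most three distinct lines are independent in $\Sym^2\C^2$. Thus (i) holds, and Proposition \ref{Glue} applies.
\end{proof}

\subsection{Choosing the moves}
The \textsl{defect} of a move is $3$ minus the increase in the sum of the elements of $S$. Write sets as decreasing lists, and put $\Sigma_k=(k,k-1,\ldots,5,3,1)$ for $k\ge5$ and $\Sigma_4=(3,1)$.

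\begin{lemma}\label{Schedule}
For each $k\ge5$ there is a sequence of moves from $(\Sigma_4,\frac12)$ to $(\Sigma_k,\frac12)$ which begins with a shift and has total defect at most $4$.
\end{lemma}

\begin{proof}
Unlabelled arrows denote shifts. Entries never decrease, so a sequence ending at $\Sigma_k$ remains legal if fixed entries greater than $k$ are adjoined throughout. The opening
\[ (3,1)\to(4,2)\to(5,3,1)\to(6,4,2)\to(7,5,3) \]
has defect $1$, incurred in the first move. Its first two moves settle $k=5$, and replacing its last term by $(6,5,3,1)$ settles $k=6$. For $k\ge7$ we use the whole opening. From $(7,5,3)$, the move $T$ followed by shifts of the three largest entries leads without defect to $(l,l-2,l-4,2,1)$, for any $l\ge7$.

If $k\ge8$ is even, take $l=k$ and continue with
\[ \to(k,k-1,k-3,3,1)\to(k,k-1,k-2,4,2)\to(k,k-1,k-2,5,3,1). \]
Now follow the sequence for $k-3$ from $(5,3,1)$ onwards. The total defect is the same as for $k-3$. In particular it is $1$ for $k=8$.

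If $k=7$, $9$ or $11$, take $l=k$ and continue with
\[ \to(k,k-1,k-3,2,1)\to(k,k-1,k-2,3,1), \]
which adds defect $2$. Then follow the sequence for $k-3$, which is empty for $k=7$. The total defects are $3$, $4$ and $4$.

If $k=13$, take $l=10$ and continue without defect:
\begin{align*}
&(10,8,6,2,1)^*\to(11,9,6,3,1)\to(11,10,6,4,2)\to(11,10,7,5,3)\\
&\to(11,10,8,6,4)\to(11,10,9,7,5)\xrightarrow{T}(11,10,9,7,5,2,1)\\
&\to(12,10,9,8,6,2,1)\to(13,11,9,8,6,3,1)\to(13,12,9,8,6,4,2)\\
&\to(13,12,9,8,7,5,3)\xrightarrow{T}(13,12,9,8,7,5,3,2,1)\\
&\to(13,12,10,8,7,6,4,2,1)\to(13,12,11,9,7,6,4,3,1)\\
&\to(13,12,11,10,8,6,4,3,2)^*\to(13,12,11,10,9,7,5,3,2)\\
&\to(13,12,11,10,9,8,6,4,2)\to(13,12,11,10,9,8,7,5,3).
\end{align*}
If $k=13+2j$, insert at each starred term $2j$ shifts of the entries shown as $10,8,6$, and let these entries keep the offset $2j$ afterwards. This preserves parities and does not reduce any gap between entries, so the moves remain legal. We arrive at $(k,\ldots,k-5,7,5,3)$, and follow the sequence for $k-6$ from $(7,5,3)$ onwards. The total defect is the same as for $k-6$. The lemma follows by induction.
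\end{proof}

\begin{theorem}\label{RankTwoExistence}
A general curve of genus $g\ge4$ carries a stable bundle of rank two and determinant $K$ with $k_1$ independent sections.
\end{theorem}

\begin{proof}
Put $k=k_1\ge3$ and $N=\frac12k(k+1)$. Since $N<3g-3$, we have $g\ge\lfloor N/3\rfloor+2$. We first find a stable $\emptyset$-regular framed bundle of parity $\frac12$ with $k$ sections in some genus at most $\lfloor N/3\rfloor+2$.

For $k=3$ and $k=4$, apply Proposition \ref{Moves} to the sequences
\[ (3,1)\to(4,2)\to(5,3,1)\quad\text{and}\quad(3,1)\to(4,2)\to(4,3)\xrightarrow{T}(4,3,2,1), \]
which end in genus $4$ and $5$ respectively. Let $k\ge5$. The elements of $\Sigma_k$ add up to $N-6$, so the sequence of Lemma \ref{Schedule} has at most $(N-6)/3$ moves. Hence $(\Sigma_k,\frac12)$ is realised in genus at most $N/3$. Take the marking $\{\frac12,\frac32\}$, and apply Lemma \ref{Diagonal} (c) and then (b). This raises the genus by two, and the number of sections from $k-2$ to $k$.

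By Lemma \ref{Diagonal} (a), we now have such a bundle $E$ on a nodal curve $X$ of genus exactly $g$. Deformations of a vector bundle on a curve are unobstructed, so the family of Lemma \ref{Regular} (b) extends, with its determinant and framing, over a versal deformation of $X$. The map $A$ is a submersion in the directions which fix the curve. It therefore has a zero near $E$ over every nearby curve. The corresponding bundle is stable, and has $k$ sections by Lemma \ref{Regular} (a). So the smooth curves carrying such a bundle form a constructible subset of $\mathcal M_g$ which contains a nonempty analytic open set. The theorem follows.
\end{proof}

For an arbitrary smooth curve $C$, let $k_C$ be the largest $k$ such that there are infinitely many polystable bundles over $C$ of rank two and determinant $K$ with at least $k$ sections.

\begin{corollary}\label{EveryCurve}
For every curve $C$ of genus $g\ge3$ we have $k_C\ge\max\{k_1,2k_0\}$.
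\end{corollary}

\begin{proof}
The bundles $L\oplus KL^{-1}$ with $L\in B^{k_0}_{1,g-1}$ give $k_C\ge2k_0\ge2$. This settles $g=3$, where $k_1=2$. Let $g\ge4$, and place $C$ in a one-parameter family whose general member satisfies Theorem \ref{RankTwoExistence}. The relative moduli space of polystable bundles of rank two and canonical determinant is projective over the base. In it, the locus where $h^0\ge k_1$ is closed, being the image of a closed invariant set under a good quotient. The general fibre of this locus is nonempty of dimension at least $\beta(1,k_1)\ge1$. By semicontinuity, the fibre over $C$ also has positive dimension.
\end{proof}

\section{Nonemptiness of symplectic Brill--Noether loci}\label{Symplectic}

\subsection{The construction}
As in \cite{Mer} and \cite{BH}, we make a direct sum stable by modifying it. We use a single symplectic Hecke transformation (compare \cite{BG}), which preserves the form and costs at most one section.

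\begin{proposition}\label{Hecke}
For every $n\ge1$, the locus $\Sn^{nk_C-1}$ is nonempty.
\end{proposition}

\begin{proof}
Choose distinct polystable bundles $E_1,\ldots,E_n$ of rank two and determinant $K$ with $h^0(E_i)\ge k_C$, none of them a sum of two copies of a theta characteristic. Their orthogonal sum $W_0$ has a $K$-valued symplectic form $\omega$. Write $W_0=\bigoplus N_j$ with the $N_j$ stable. These summands have slope $g-1$ and are pairwise nonisomorphic. The form pairs each $N_i$ with a summand $N_{i'}$, and $i'\ne i$ only if $N_i$ is a line bundle.

By Riemann--Roch, for each $i\ne j$ there is a nonzero map $\varphi_{ij}\colon N_j\to N_i\otimes K$. Choose $P\in C$ at which none of these vanishes, and a coordinate $z$ at $P$. For $v=\sum v_j\in W_0|_P$, put
\[ q_{ij}(v) \ := \ \omega(v,\varphi_{ij}(v_j)) \ = \ \omega(v_{i'},\varphi_{ij}(v_j)). \]
This polynomial is nonzero. Indeed, if $i'\ne j$ it is a nonzero bilinear form in $v_{i'}$ and $v_j$. If $i'=j$, then $N_j$ has rank one and $q_{ij}$ is a nonzero multiple of $v_j^2$. Fix $v$ with all $q_{ij}(v)\ne0$.

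Extend $v$ to a local section, and let $\nu$ be the local endomorphism $u\mapsto(\omega(v,u)/dz)\,v$. For $t\in\C$, let $W_t$ be the bundle which equals $W_0$ away from $P$ and equals $(1+tz^{-1}\nu)W_0$ near $P$. The transvection $1+tz^{-1}\nu$ preserves $\omega$, so $W_t$ is $K$-valued symplectic. Any section $s$ of $W_0$ with $\omega(v,s(P))=0$ is also a section of $W_t$. Hence $h^0(W_t)\ge nk_C-1$.

Suppose that no $W_t$ is stable. The $W_t$ are semistable for $t$ in a Zariski neighbourhood of $0$. So some component $Q$ of the relative Quot scheme of proper nonzero subsheaves of slope $g-1$ dominates the $t$-line. By properness, $Q$ contains a point $N\subset W_0$. Necessarily $N=\bigoplus_{i\in J}N_i$ for a proper nonempty set $J$ of indices. Since $\Hom(N,W_0/N)=0$, the map from $Q$ to the $t$-line is unramified at $N$. Being dominant, it is \'etale there, so $N$ deforms to first order with $W_t$.

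Consequently, for $i\in J$ and $j\notin J$, the Kodaira--Spencer class $[z^{-1}\nu]$ has zero component in $\Ext^1(N_i,N_j)$. But the Serre pairing of this component with $\varphi_{ij}$ is $\pm q_{ij}(v)\ne0$. This contradiction shows that some $W_t$ is stable.
\end{proof}

Combining Proposition \ref{Hecke} with Corollary \ref{EveryCurve}, we obtain the main result.

\begin{theorem}\label{Nonempty}
For every curve of genus $g\ge3$ and every $n\ge1$, the locus $\Snk$ is nonempty for $k\le n\cdot\max\{k_1,2k_0\}-1$. \qed
\end{theorem}

\subsection{The expected range and superabundant components}

\begin{corollary}\label{Consequences}
The assertions (a), (b) and (c) of Theorem \ref{B} hold.
\end{corollary}

\begin{proof}
By definition, $k_1(k_1+1)<6(g-1)\le(k_1+1)(k_1+2)$.

(a) It suffices to show that $\beta(n,nk_1)<0$. By the upper bound on $g-1$, this follows from
\[ n(k_1^2-6k_1-4) \ > \ k_1^2+2 . \]
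This holds for all $n\ge2$ when $k_1\ge13$, that is, when $g\ge32$.

(b) Similarly, $\beta(n,nk_1-1)<0$ follows from $n(k_1^2-6k_1-4)>k_1^2+6k_1+2$. This holds for all $n\ge2$ when $k_1\ge19$, that is, when $g\ge65$. For the last assertion, note that $h^0(\Sym^2W)=n(2n+1)(g-1)$ when $W$ is stable.

(c) It suffices to show that $\beta(n,k)$ exceeds the expected dimension $4n^2(g-1)+1-k^2$ of $B^k_{2n,2n(g-1)}$ for $k=nk_1-1$. This inequality is equivalent to
\[ n\big(k_1^2-4(g-1)\big)+\big(2(g-1)-3k_1\big) \ > \ 0 . \]
For $g\ge11$ we have $k_1\ge7$, so $k_1^2>\frac23(k_1+1)(k_1+2)\ge4(g-1)$. Thus the first term is at least $2$. The second is at least $-1$ if $k_1=7$, and is positive if $k_1\ge8$.
\end{proof}

\section{Curves on K3 surfaces}\label{KThree}

Let $Z$ be a K3 surface with Picard group $\Z H$, and let $\iota\colon C\to Z$ be a smooth curve in $|H|$ of genus $g=2q+1$, where $q\ge5$. For a semistable bundle of rank $2n$ and slope $g-1$, the bound of \cite[Theorem 1.1]{FL} reads $h^0<n(q+\frac52+\frac2g)$. We refine their argument to obtain the exact bound for stable bundles.

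\subsection{Preliminaries}
For $A\in D^b(Z)$ with Mukai vector $(r,cH,m)$, put $d=m-r=\mathrm{ch}_2(A)$ and $\chi=m+r$. The slope of a sheaf is $\mu=c/r$, and $\Coh^b$ denotes the tilt of $\Coh(Z)$ at slope $b$. A \textsl{brick} is an object of $\Coh^0$ whose endomorphisms are scalars. By Serre duality, a brick satisfies
\begin{equation}\label{Brick} rm\le2qc^2+1,\qquad\text{equivalently}\qquad\chi^2\le d^2+8qc^2+4 . \end{equation}
We use the following known facts.
\begin{enumerate}
\item[(1)] The heart $\Coh^b$ and the central charge $-(m-wr)+i(c-br)$ define a stability condition $\sigma_{b,w}$, provided that $w>2qb^2$ and no integral class with $rm=2qc^2+1$ has $r>0$, $c=br$ and $m\ge wr$. The category $\Coh^0$ is noetherian. See \cite[\S\S\,6--7]{Bri}.
\item[(2)] If $W$ is semistable of slope $g-1$, then $\iota_*W$ is $\sigma_{0,w}$-semistable for $w\gg0$. Its walls are locally finite, and are segments on which $w$ is constant. If it is $\sigma_{0,w}$-semistable, then a subobject or quotient of the same phase stays semistable, and in $\Coh^b$, as $b$ varies along such a segment. See \cite[\S\,2]{Fey} and \cite[\S\S\,2--3]{FL}.
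\item[(3)] The semistable sheaves with Mukai vector $v_0=(2,H,q)$ are locally free and form a K3 surface. Restriction to $C$ maps this surface isomorphically onto the locus of semistable bundles of rank two and degree $2g-2$ with at least $q+2$ sections \cite[Theorem 1.2]{Fey}.
\item[(4)] There is no stable sheaf with Mukai vector $lv_0$ for $l\ge2$. This goes back to Mukai; see \cite[proof of Lemma 1.8]{Yos}.
\end{enumerate}

On $\Coh^0$ we have $c\ge0$, and $c=0$ implies $d\ge0$ by Bogomolov's inequality. For $c>0$, write $\lambda=d/c$.

\begin{lemma}\label{Bricks}
Let $0\ne A\in\Coh^0$ have no nonzero subobject with $c=0$.
\begin{enumerate}
\item[(a)] $A$ has a filtration whose factors $A_1,\ldots,A_l$ are bricks with $c>0$ and $\lambda(A_1)\ge\cdots\ge\lambda(A_l)$.
\item[(b)] The minimum of $\lambda$ over the quotients of $A$ with $c>0$ is attained by a brick.
\end{enumerate}
\end{lemma}

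\begin{proof}
First, $d$ is bounded above on the subobjects of any object $A'$. If some subobject has $0<c<c(A')$, this follows by induction on $c(A')$. Otherwise, each subobject either lies in the maximal subobject with $c=0$, or has $c=c(A')$ and hence $d\le d(A')$. So the extrema below exist.

(a) Among the subobjects with greatest $\lambda$, consider those with least $c$, and let $A_1$ be a maximal one. A nonzero endomorphism of $A_1$ with nonzero kernel would have kernel and image both of smaller $\lambda$, which is impossible. So $A_1$ is a brick. By the choice of $A_1$, the quotient $A/A_1$ has no nonzero subobject with $c=0$, and we iterate.

(b) Take a quotient with least $\lambda$, and then with least $c$. Its maximal subobject with $c=0$ has $d=0$; let $Q$ be the quotient by this subobject. The image of a nonzero endomorphism of $Q$ is both a subobject and a quotient of $Q$, so it has the same $\lambda$, and hence the same $c$. The kernel then has $c=0$, so it vanishes. Thus $Q$ is a brick.
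\end{proof}

\subsection{The exact bound}

\begin{proposition}\label{Upper}
If $W$ is a stable bundle over $C$ of rank $2n\ge4$ and slope $g-1$, then $h^0(W)\le n(q+2)-1$.
\end{proposition}

\begin{proof}
We first show that $\iota_*W$ is $\sigma_{0,q/2}$-semistable, following \cite[Lemma 3.1]{FL}. A class with $rm=2qc^2+1$ has $r$ odd, so $|c/r|\ne\frac12$. If it had $r>0$, $|c/r|<\frac12$ and $m/r\ge q/2$, then $q(r^2-4c^2)\le2$, which is impossible. So by (1), $\sigma_{b,w}$ is defined for $w\ge q/2$ and $|b|<\frac12$. For fixed $w>q/2$ it is defined on a neighbourhood of $|b|\le\frac12$, since the excluded classes with $b$ near $\pm\frac12$ satisfy $2qb^2+r^{-2}\ge w$ and so have bounded rank.

Suppose that $\iota_*W$ is $\sigma_{0,w}$-semistable, with a subobject $A$ of the same phase and nonzero rank. Then $A$ is a sheaf, and the sheaf kernel $B$ of $A\to\iota_*W$ is torsion free. Let $\bar A$ be $A$ modulo torsion. Multiplication by the equation of $C$ embeds $\bar A(-H)$ in $B$, so $\mu(B)\ge\mu(\bar A)-1$. If $\sigma_{b,w}$ is defined for $|b|<b_0$, then (2) gives
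\begin{equation}\label{Slopes} \mu_{\min}(\bar A)\ge b_0\qquad\text{and}\qquad\mu_{\max}(B)\le-b_0 . \end{equation}
Hence $b_0\le\frac12$. So there is no wall with $w>q/2$, and $\iota_*W$ is $\sigma_{0,q/2}$-semistable. In particular, its nonzero subobjects have $c>0$ and $2m\le qr$, and its quotients have $2m\ge qr$.

A brick subobject therefore has $\lambda\le q-2$. Indeed, if $r\le2c$ then $d\le(q/2-1)r\le(q-2)c$. If $r>2c$, then \eqref{Brick} forces $m\le qc$, and again $d\le(q-2)c$. The same computation with $(-r,c,-m)$ shows that a brick quotient with $c>0$ has $\lambda\ge-(q-2)$. By Lemma \ref{Bricks} (b), this lower bound holds for every quotient with $c>0$.

Let $k=h^0(W)=h^1(W)=\dim\Hom(\iota_*W,\cO_Z[1])$. The object $\cO_Z[1]$ has no proper nonzero subobject in $\Coh^0$, so the canonical map $\iota_*W\to\cO_Z[1]^{\oplus k}$ is surjective. Its kernel has $c=2n$, $d=0$ and $\chi=2k$. Filter the kernel as in Lemma \ref{Bricks} (a). The first factor $A_1$ is a subobject of $\iota_*W$, and the last factor has the same $c$ and $d$ as a quotient of $\iota_*W$. So all factors satisfy $|d_j|\le(q-2)c_j$. By \eqref{Brick} we get $\chi_j^2\le(q+2)^2c_j^2+4$, and hence $\chi_j\le(q+2)c_j$ by integrality. Summing gives $k\le n(q+2)$.

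Suppose that equality holds. Then \eqref{Brick} gives $d_j^2\ge(q-2)^2c_j^2-4$ for all $j$. As $q-2\ge3$, this forces $|d_j|=(q-2)c_j$. Since $\sum d_j=0$, we have $d_1>0$, so $A_1$ has Mukai vector $c_1v_0$. It has the same phase as $\iota_*W$ at $\sigma_{0,q/2}$, so \eqref{Slopes} holds for $A=A_1$ with $b_0=\frac12$. The torsion of $A_1$ is then zero-dimensional and embeds in $\iota_*W$, so it vanishes. Thus $A_1$ is $\mu$-semistable of slope $\frac12$.

The $\mu$-stable factors of $A_1$ have Mukai vectors $(2c,cH,m)$, with $m\le qc$ by \eqref{Brick}. As these add up to $c_1v_0$, each is a multiple of $v_0$, and by (4) each equals $v_0$. So $A_1$ has a stable subsheaf $U$ with Mukai vector $v_0$. The map $U\to\iota_*W$ is nonzero because $\mu_{\max}(B)<0$. By (3), we obtain a nonzero map to $W$ from a semistable bundle of rank two and slope $g-1$. This contradicts the stability of $W$.
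\end{proof}

\begin{theorem}\label{Sharp}
Let $C$ be as above and $n\ge2$. Then $\Snk$ is nonempty if and only if $k\le n(q+2)-1$. The same holds, with $q=5$, for a general curve of genus $11$.
\end{theorem}

\begin{proof}
The bundles in (3) have determinant $H|_C=K$, so $k_C\ge q+2$. The first statement now follows from Propositions \ref{Hecke} and \ref{Upper}.

In genus $11$ we have $k_1=7$, so Theorem \ref{Nonempty} gives nonemptiness for $k\le7n-1$ on every curve. A general curve of genus $11$ is a hyperplane section of a primitively polarised K3 surface \cite{MM}. Hence the curves considered in this section are Zariski dense in $\mathcal M_{11}$. The set of curves for which $\Sn^{7n}$ is empty is constructible and contains them, so it contains a dense open subset.
\end{proof}

\end{document}
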